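\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\rmd{\mathrm{d}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\1{\mathbf{1}}
\def\Zset{\mathbb{Z}}
\def\Rset{\mathbb{R}}
\def\PE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\PVar{\mathrm{Var}}
\def\PCov{\mathrm{Cov}}
\def\calN{\mathcal{N}}
\def\op{\mathrm{op}}
\def\cl{\stackrel{\mathcal{L}}{\longrightarrow}}

\title[Exact conditions in the CLT for decimated linear processes]
{Necessary and sufficient conditions in the Central Limit Theorem for arrays of decimated linear processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roueff and Taqqu proved a central limit theorem for sums of squares of decimated linear processes, when the noise has four moments and the kernels concentrate around given frequencies. We obtain necessary and sufficient conditions, valid for arbitrary square summable kernels, arbitrary decimation factors and i.i.d.\ noise with only a finite variance. The usual negligibility of the summands has to be assumed only when the noise takes the values $\pm1$. We also prove a functional version. For the kernels of Roueff and Taqqu, we determine exactly how fast the number of terms may grow when the noise has $p<4$ moments. This answers their question on spectral density estimation: with $n$ observations and decimation factor $\gamma_n$, a moment of order $p$ guarantees the central limit theorem if and only if $n^{4/p-1}=O(\gamma_n)$.
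\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A linear process is the output of a square summable filter fed with a noise $\{\xi_t,\,t\in\Zset\}$. Two assumptions on this noise will appear.

\medskip
\noindent\textbf{Assumptions A}
\begin{itemize}
\item[A-1] The $\xi_t$ are real and i.i.d., with mean $0$ and variance $1$.
\item[A-2] In addition, $\PP(\xi_0^2=1)<1$.
\end{itemize}
\medskip

\noindent Assumption A-1 is in force throughout. Assumption A-2 excludes a single law and is used only where indicated. The following notion is due to Roueff and Taqqu \cite{RT}.

\begin{definition}
Given positive integers $\gamma_j$ and real sequences $v_{i,j}\in\ell^2(\Zset)$, the associated array of $N$--dimensional decimated linear processes is
\begin{equation}\label{eq:Z}
Z_{i,j,k}=\sum_{t\in\Zset}v_{i,j}(\gamma_jk-t)\,\xi_t\,,\qquad 1\le i\le N,\quad j\ge0,\quad k\in\Zset\,.
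\end{equation}
\end{definition}

Let $n_j\to\infty$ be positive integers and let $S_j$ be the vector with coordinates
$$
S_{i,j}=n_j^{-1/2}\sum_{k=0}^{n_j-1}\left(Z_{i,j,k}^2-\PE[Z_{i,j,k}^2]\right).
$$
We want to know exactly when
\begin{equation}\label{eq:CLT}
S_j\cl\calN(0,\Gamma)\quad\text{as }j\to\infty\,,
\end{equation}
where $\cl$ is convergence in law and the covariance matrix $\Gamma$ may be singular.

\begin{remark}
In contrast with \cite{RT}, we do not require $\gamma_j\to\infty$. Since the kernels are arbitrary, the factor $n_j^{-1/2}$ is no restriction: any other normalization is obtained by rescaling them.
\end{remark}

The main theorem of \cite{RT} gives \eqref{eq:CLT} when $\PE[\xi_0^4]<\infty$, the $\gamma_j$ are even and diverge, and the rescaled Fourier series of the kernels converge to continuous limits under a polynomial envelope. It is applied to wavelet estimation of long memory in \cite{RT2}; see \cite{BB} and \cite{Ga} for undecimated and multivariate counterparts. Roueff and Taqqu ask, at the end of their Section~4, whether slightly more than two moments would do for their spectral density estimator.

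We show that \eqref{eq:CLT} is equivalent to three explicit conditions, bearing on the peaks of the spectral densities, on the tail of the noise and on truncated covariances (Theorem~\ref{thm:main}). Under A-2, this equivalence needs no other hypothesis, and \eqref{eq:CLT} by itself implies that the partial sum processes are tight (Theorem~\ref{thm:func}). For a class of kernels which contains those of \cite{RT}, the three conditions reduce to one (Theorem~\ref{thm:B}). From it we derive the exact relation between moments, envelope and decimation (Theorem~\ref{thm:mom}) and the answer to the question above (Theorem~\ref{thm:spec}).

Each $S_{i,j}$ is a quadratic form in the noise, and the closest earlier work concerns such forms. With four moments, it is well known that an operator norm which is negligible with respect to the standard deviation is sufficient for asymptotic normality; see \cite{dJ,GL,BGKa}. Further sufficient conditions, for infinite fourth moments or for martingale differences, are studied in \cite{BGKa,BGKb,GTT}. Necessary and sufficient conditions are known for Gaussian noise \cite{Se,NP} and, with two moments, for matrices with entries in $\{0,1\}$ and a \emph{zero diagonal} \cite{BDMM}. In our problem the diagonal does not vanish, it may have infinite variance, and it may be as large as the rest of the form. The competition between the two parts is familiar from the sample autocovariances of a fixed process with regularly varying noise \cite{HK}. To treat them jointly for every noise, we adapt the Lindeberg replacement method, used for quadratic forms by Rotar' \cite{Ro} and in \cite{BDMM}. The additional step is to subtract from each diagonal term a truncated regression on the noise (Proposition~\ref{prop:repl}).

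The conditions are introduced in Section~\ref{sec:ass} and the results are stated in Sections~\ref{sec:res} and~\ref{sec:app}. After the lemmas of Section~\ref{sec:lem}, the proofs of the theorems occupy Sections~\ref{sec:p1}--\ref{sec:p5}. References to \cite{RT} are to the arXiv version of May 2008.

\section{Main assumptions}\label{sec:ass}

For $v\in\ell^2(\Zset)$, write $\|v\|$ for its norm and $v^*(\lambda)=(2\pi)^{-1/2}\sum_tv(t)\rme^{-\rmi\lambda t}$ for its Fourier series. The covariances of the array and the $(2\pi)$-periodic spectral density of $\{Z_{i,j,k},\,k\in\Zset\}$ are
$$
r_{i,i',j}(h)=\PCov(Z_{i,j,0},Z_{i',j,h})\,,\qquad
f_{i,j}(\lambda)=\gamma_j^{-1}\sum_{q=0}^{\gamma_j-1}\left|v_{i,j}^*\big(\gamma_j^{-1}(\lambda+2\pi q)\big)\right|^2.
$$
The coefficient of $\xi_t^2$ in $S_{i,j}$ is
$$
d_{i,j}(t)=n_j^{-1/2}\sum_{k=0}^{n_j-1}v_{i,j}^2(\gamma_jk-t)\,.
$$
We also need truncation levels and a truncated fourth cumulant,
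$$
x_j(t)=1/\max_id_{i,j}(t)\,,\qquad \kappa(x)=\PVar(\xi_0^2\wedge x)-2\,.
$$
Indices $t$ with $x_j(t)=\infty$ play no role and are left out of the sums in which $x_j(t)$ occurs. We write $\PE[X;F]$ for $\PE[X\1_F]$.

\medskip
\noindent\textbf{Condition L.} For all $i,i'$, as $j\to\infty$,
\begin{itemize}
\item[L-1] $\displaystyle n_j^{1/2}\sup_{\lambda\in\Rset}\int_\lambda^{\lambda+1/n_j}f_{i,j}(x)\,\rmd x\to0$;
\item[L-2] $\displaystyle\sum_{t}\PE\left[d_{i,j}(t)\xi_0^2\,;\,d_{i,j}(t)\xi_0^2>\epsilon\right]\to0$ for every $\epsilon>0$;
\item[L-3] $\displaystyle\Gamma^{(j)}_{i,i'}:=2\sum_{|h|<n_j}\Big(1-\frac{|h|}{n_j}\Big)r_{i,i',j}^2(h)+\sum_td_{i,j}(t)d_{i',j}(t)\,\kappa(x_j(t))\to\Gamma_{i,i'}$.
\end{itemize}

\begin{remark}
Condition L-1 does not involve the law of the noise, and it allows unbounded spectral densities. Condition L-2 is a Lindeberg condition which involves only first moments of $\xi_0^2$. The matrix $\Gamma^{(j)}$ is the usual expression for the covariance matrix of $S_j$, with $\kappa(x_j(t))$ in place of $\PE[\xi_0^4]-3$. It is always finite, because $|\kappa(x)|\le x+2$ and $\sum_t1/x_j(t)<\infty$.
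\end{remark}

The next condition describes arrays for which the fourth cumulant is expected to disappear in the limit. It uses the energy of a kernel in a residue class modulo $\gamma_j$,
$$
e_{i,j}(u)=\sum_{k\in\Zset}v_{i,j}^2(\gamma_jk-u)\,,\qquad 0\le u<\gamma_j\,.
$$

\noindent\textbf{Condition B.} For all $i,i'$,
\begin{itemize}
\item[B-1] there is $r_{i,i'}\in\ell^2(\Zset)$ such that $\sum_{|h|<n_j}\big(r_{i,i',j}(h)-r_{i,i'}(h)\big)^2\to0$;
\item[B-2] $\max_ue_{i,j}(u)\to0$.
\end{itemize}
\medskip

To obtain explicit moment conditions we use an envelope with exponent $\delta>1/2$.

\medskip
\noindent\textbf{Condition E$(\delta)$.} We have $\gamma_j\to\infty$ and $v_{i,j}=v'_{i,j}+v''_{i,j}$, where both terms are real, $\|v''_{i,j}\|^2=o(n_j^{-1/2})$ and, for some $\lambda_{i,j}\in[0,\pi]$ and some constant $C$,
\begin{equation}\label{eq:env}
|v'^{\,*}_{i,j}(\lambda)|\le C\gamma_j^{1/2}(1+\gamma_j|\lambda-\lambda_{i,j}|)^{-\delta}\,,\qquad 0\le\lambda<\pi\,.
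\end{equation}

For comparison, we recall \textbf{Condition C} of \cite{RT}. There $\gamma_j\to\infty$, the kernels $v_{i,j}$ themselves satisfy \eqref{eq:env}, and $\lambda_{i,j}\to\lambda_{i,\infty}\in[0,\pi)$. For large $j$, one requires that $\gamma_j\lambda_{i,j}\in2\pi\Zset$, that $\lambda_{i,j}=0$ if $\lambda_{i,\infty}=0$, and that $\lambda_{i,j}=\lambda_{i',j}$ if $\lambda_{i,\infty}=\lambda_{i',\infty}$. Finally, for some real functions $\Phi_j$ not depending on $i$,
$$
\gamma_j^{-1/2}v_{i,j}^*(\gamma_j^{-1}x+\lambda_{i,j})\,\rme^{\rmi\Phi_j(x)}\to v_{i,\infty}^*(x)\,,\qquad x\in\Rset\,.
$$
In the \emph{local form} of Condition C, used in \cite[Theorem~2]{RT}, the envelope is imposed only for $|\lambda-\lambda_{i,\infty}|\le\varepsilon$, and the integral of $|v^*_{i,j}|^2$ over the rest of $[0,\pi)$ is $o(n_j^{-1/2})$. The following proposition, proved in Section~\ref{sec:lem}, relates these conditions.

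\begin{proposition}\label{prop:C}
\textup{(a)} Condition \textup{E}$(\delta)$ implies \textup{B-2}. If moreover the kernels $v'_{i,j}$ satisfy \textup{B-1}, so do the kernels $v_{i,j}$, with the same limits.

\textup{(b)} Condition \textup{C}, in global or local form, implies \textup{E}$(\delta)$ and \textup{B}, and
\begin{equation}\label{eq:GammaC}
2\sum_{h\in\Zset}r_{i,i'}^2(h)=4\pi\,\mathrm C_{i,i'}^2\int_{-\pi}^\pi\Big|\sum_{q\in\Zset}w^*_{i,i'}(\lambda+2\pi q)\Big|^2\rmd\lambda\,.
\end{equation}
Here $w_{i,i'}^*(x)=\frac12[F(x)+\overline{F(-x)}]$ with $F=v_{i,\infty}^*\overline{v_{i',\infty}^*}$, and $\mathrm C_{i,i'}$ equals $0$, $1$ or $2$ according as $\lambda_{i,\infty}$ and $\lambda_{i',\infty}$ are different, both zero, or equal and positive.
\end{proposition}

\section{Main results}\label{sec:res}

As in the Lindeberg--Feller theorem, the statement involves the negligibility of the individual summands, which here reads
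\begin{equation}\label{eq:negl}
n_j^{-1/2}\,\PE[Z_{i,j,0}^2]\to0\,,\qquad i=1,\dots,N\,.
\end{equation}

\begin{theorem}\label{thm:main}
For every array \eqref{eq:Z} and every sequence $n_j\to\infty$, Condition \textup{L} holds if and only if both \eqref{eq:CLT} and \eqref{eq:negl} hold. Under \textup{A-2}, the convergence \eqref{eq:CLT} implies
\begin{equation}\label{eq:HSb}
\sup_j\sum_{|h|<n_j}\Big(1-\frac{|h|}{n_j}\Big)r_{i,i,j}^2(h)<\infty\,,\qquad i=1,\dots,N\,,
\end{equation}
and hence \eqref{eq:negl}. Thus, under \textup{A-2}, the CLT \eqref{eq:CLT} is equivalent to Condition \textup{L}.
\end{theorem}

\begin{remark}
The only situation left aside is that of $\pm1$ noise without \eqref{eq:negl}, and there the equivalence is false. Take $N=1$, $\gamma_j=2$ and $Z_{1,j,k}=n_j\xi_{2k}+n_j^{-1}\xi_{2k-1}$. The centered squares equal $2\xi_{2k}\xi_{2k-1}$, so \eqref{eq:CLT} holds, while \eqref{eq:negl} and Condition L fail.
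\end{remark}

\begin{remark}
The proof also gives information on non-Gaussian limits. Under \eqref{eq:negl}, every limit law of $S_{i,j}$, with any centering, is infinitely divisible. Under L-1, the characteristic function of a tight sequence $S_{i,j}$ is asymptotically that of $\sum_td_{i,j}(t)(\xi_t^2-1)$ times a Gaussian factor. See Proposition~\ref{prop:QF}, which concerns general quadratic forms.
\end{remark}

For $0\le\tau\le1$, let $S_j(\tau)$ be defined as $S_j$, with the same normalization, but with the sum restricted to $0\le k<\lfloor n_j\tau\rfloor$.

\begin{theorem}\label{thm:func}
Assume \eqref{eq:CLT}, and either \textup{A-2} or \eqref{eq:HSb}. Then the processes $S_j(\cdot)$ are tight in the Skorokhod space $D([0,1],\Rset^N)$, and every limit point is a continuous centered Gaussian process.
\end{theorem}

We now specialize to Condition B. Define
$$
\phi(y)=\begin{cases}y^2&\text{if }0\le y\le1\,,\\2y-1&\text{if }y>1\,,\end{cases}
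\qquad\qquad
\Lambda_{i,j}=\sum_{t\in\Zset}\PE\left[\phi\big(d_{i,j}(t)\xi_0^2\big)\right].
$$

\begin{theorem}\label{thm:B}
Assume Condition \textup{B} and let $\Gamma_{i,i'}=2\sum_hr_{i,i'}^2(h)$. The following are equivalent:
\begin{itemize}
\item[(i)] $S_j\cl\calN(0,\Gamma)$;
\item[(ii)] $S_j(\cdot)$ converges in $D([0,1],\Rset^N)$ to a Brownian motion with covariance matrix $\Gamma$;
\item[(iii)] $\Lambda_{i,j}\to0$ for $i=1,\dots,N$.
\end{itemize}
They hold whenever $\PE[\xi_0^4]<\infty$.
\end{theorem}

\begin{remark}
By Proposition~\ref{prop:C}, the last sentence contains Theorems~1 and~2 of \cite{RT}, in functional form, and without the parity of $\gamma_j$ or the continuity of $v_{i,\infty}^*$. The covariance displayed in \cite[Theorem~1]{RT} has $\mathrm C_{i,i'}$ where \eqref{eq:GammaC} has $\mathrm C_{i,i'}^2$. This misprint matters only at a common positive frequency.
\end{remark}

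With fewer than four moments, the number of terms cannot grow arbitrarily fast. The next theorem gives the exact bound, including the boundary case.

\begin{theorem}\label{thm:mom}
Let $2\le p<4$, $\delta>1/2$, $\gamma_j\to\infty$ and $n_j\to\infty$. Consider the condition
\begin{equation}\label{eq:growth}
n_j^{2/p-1/2}=O(\gamma_j^{\rho})\,,\qquad\text{where}\quad\rho=\min\Big(1-\frac2p\,,\;2\delta-1\Big)\,.
\end{equation}
\begin{itemize}
\item[(a)] If \eqref{eq:growth} holds and $\PE|\xi_0|^p<\infty$, then \textup{(i)--(iii)} hold for every array satisfying \textup{B-1} and \textup{E}$(\delta)$, in particular under Condition \textup{C}.
\item[(b)] If \eqref{eq:growth} fails, there are kernels satisfying Condition \textup{C} with exponent $\delta$, $N=1$ and $v^*_{1,\infty}$ continuous, and a symmetric noise with $\PE|\xi_0|^p<\infty$, such that \eqref{eq:CLT} fails for every $\Gamma$.
\end{itemize}
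Moreover, if $\PE[\xi_0^4]=\infty$, then for any non-zero kernels satisfying the global Condition \textup{C}, one can choose $n_j\to\infty$ so that \textup{(i)--(iii)} fail.
\end{theorem}

\begin{remark}
There are two regimes. If $\delta\ge1-1/p$, only the number $n_j\gamma_j$ of innovations at work matters. If $\delta<1-1/p$, the envelope allows kernels with a sharp peak in the time domain, and the innovations located at the peaks dominate.
\end{remark}

\begin{remark}
In the examples of part (b), both the operator norm of the quadratic form and the Euclidean norm of its diagonal are negligible with respect to its Hilbert--Schmidt norm. These two properties and a moment of order $p>2$ therefore do not imply the CLT. In particular, the last assertion of \cite[Theorem~2.2]{GK}, in the form stated there, needs a further hypothesis on the diagonal.
\end{remark}

\section{Application to spectral density estimation}\label{sec:app}

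Suppose that we observe $X_1,\dots,X_n$, where $X_u=\sum_ta(u-t)\xi_t$ and $a\in\ell^2(\Zset)$ is real. The spectral density is $f=|a^*|^2$. Given a window $W$ and a positive integer $\gamma_n$, the estimator of $f(0)$ proposed in \cite{RT} is
$$
\widehat f_n(0)=\frac1{m_n}\sum_{k=0}^{m_n-1}\Big(\gamma_n^{-1/2}\sum_{u=1}^nW(k-u/\gamma_n)X_u\Big)^2,\qquad m_n=\lfloor(n+1)/\gamma_n\rfloor\,.
$$
Write $\widehat W(x)=\int W(t)\rme^{-\rmi xt}\rmd t$. Our hypotheses are the following.
\begin{itemize}
\item[H-1] $f$ is continuous at $0$.
\item[H-2] $W$ is real, continuous and supported in $[-1,0]$, $\int|\widehat W|^2=1$, and $|\widehat W(x)|\le C(1+|x|)^{-\beta}$ for some $\beta>1$.
\item[H-3] $\gamma_n\to\infty$, $n/\gamma_n\to\infty$, and either $f$ is bounded or $n^{1/2}\gamma_n^{1/2-2\beta}\to0$.
\end{itemize}

\begin{theorem}\label{thm:spec}
Assume \textup{H-1}, \textup{H-2} and \textup{H-3}. If
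\begin{equation}\label{eq:speccond}
n\,\PE\Big[\phi\Big(\frac{\xi_0^2}{\sqrt{n\gamma_n}}\Big)\Big]\to0\,,
\end{equation}
then
\begin{equation}\label{eq:specCLT}
(n/\gamma_n)^{1/2}\big(\widehat f_n(0)-\PE[\widehat f_n(0)]\big)\cl\calN\big(0,2f(0)^2\big)\,.
\end{equation}
Conversely, if $a^*$ is continuous and non-zero at $0$, then \eqref{eq:specCLT} implies \eqref{eq:speccond}. For $2\le p<4$, Condition \eqref{eq:speccond} holds for every noise with $\PE|\xi_0|^p<\infty$ if and only if $n^{4/p-1}=O(\gamma_n)$.
\end{theorem}

\begin{remark}
This settles the question of \cite{RT}, which arose from a comparison with \cite{BGKb}. If $\gamma_n\asymp n^\alpha$ with $0<\alpha<1$, the smallest order of moment which guarantees \eqref{eq:specCLT} is $p=4/(1+\alpha)$. Thus any $p>2$ is enough if the decimation is strong enough. In fact, for every noise satisfying A-1, dominated convergence shows that \eqref{eq:speccond} holds when $\gamma_n/n$ tends to $0$ slowly enough. On the other hand, the choice $\alpha=1/5$, which balances the standard deviation with the bias $O(\gamma_n^{-2})$ obtained in \cite{RT}, requires $p=10/3$, even when $X$ is itself i.i.d.
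\end{remark}

\begin{remark}
Under H-2, the variance displayed in \cite[Theorem~3]{RT} simplifies to $f(0)^2$. Its prefactor $2\pi$ should be $4\pi$, in agreement with \eqref{eq:GammaC}.
\end{remark}

\section{Technical lemmas}\label{sec:lem}

From now on $C$ and $c$ are positive constants which do not depend on $j$ and may change from line to line. We drop the indices $i$ and $j$ when they are fixed.

Let $M$ be a real symmetric matrix indexed by $\Zset$, with summable diagonal and finite Hilbert--Schmidt norm $\|M\|_2$. Let $\|M\|_\op$ be its operator norm on $\ell^2(\Zset)$ and $M^\circ$ its off-diagonal part. Put
$$
U(M)=\sum_{s\ne t}M(s,t)\xi_s\xi_t\,,\qquad D(M)=\sum_tM(t,t)(\xi_t^2-1)\,,\qquad Q(M)=U(M)+D(M)\,.
$$
The first series converges in $L^2$ and has variance $2\|M^\circ\|_2^2$. The second converges in $L^1$. For a finite set $I\subset\Zset$, define the non-negative definite matrices
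$$
A^I_{i,j}(s,t)=n_j^{-1/2}\sum_{k\in I}v_{i,j}(\gamma_jk-s)v_{i,j}(\gamma_jk-t)\,,\qquad A_{i,j}=A_{i,j}^{\{0,\dots,n_j-1\}}\,.
$$
The diagonal of $A_{i,j}$ is $d_{i,j}$. Truncating the series \eqref{eq:Z} and passing to the limit in $L^1$, we get
$$
n_j^{-1/2}\sum_{k\in I}\big(Z_{i,j,k}^2-\PE[Z_{i,j,k}^2]\big)=Q(A^I_{i,j})\,.
$$
The Hilbert--Schmidt inner products are
\begin{equation}\label{eq:HS}
\langle A_{i,j}^I,A_{i',j}^J\rangle=n_j^{-1}\sum_{k\in I}\sum_{l\in J}r_{i,i',j}^2(l-k)\,.
\end{equation}
In particular, \eqref{eq:HSb} says that $\|A_{i,j}\|_2$ is bounded.

The first lemma shows that L-1 is equivalent to $\|A_{i,j}\|_\op\to0$. Its upper bound is the large sieve inequality, and we follow the argument of Gallagher \cite{Gal}.

\begin{lemma}\label{lem:op}
Let $\omega=\sup_\lambda\int_\lambda^{\lambda+1/n}f$. Then $\frac14n^{1/2}\omega\le\|A\|_\op\le20\,n^{1/2}\omega$. Moreover,
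$$
n^{-1/2}r(0)\le\|A\|_\op\le n^{-1/2}\sum_{|h|<n}|r(h)|\,.
$$
\end{lemma}

\begin{proof}
The matrix $n^{1/2}A$ has the same non-zero eigenvalues as the Gram matrix $(r(k-l))_{0\le k,l<n}$. This gives the last two inequalities. It also shows that $n^{1/2}\|A\|_\op$ is the supremum of $\int_{-\pi}^\pi|P|^2f$ over the polynomials $P(x)=\sum_{k=0}^{n-1}z_k\rme^{\rmi kx}$ with $\sum|z_k|^2=1$. The choice $z_k=n^{-1/2}\rme^{-\rmi k\lambda}$ gives $|P|^2\ge n\cos^2(1)\ge n/4$ on $[\lambda,\lambda+1/n]$, hence the lower bound. Now divide the circle into $7n$ equal arcs $J$, each of length less than $1/n$. For any $P$ as above,
$$
\sum_J\sup_J|P|^2\le\sum_J\Big(\frac1{|J|}\int_J|P|^2+2\int_J|PP'|\Big)\le(7+4\pi)n\le20n\,,
$$
because $\int|P|^2=2\pi$ and $\int|P'|^2\le2\pi n^2$. The upper bound follows.
\end{proof}

The function $\phi$ is increasing, convex and $2$-Lipschitz. The ratio $\phi(y)/y$ is non-decreasing and $\phi(y)/y^2$ is non-increasing. Hence $\phi(y)\le\min(y^2,2y)$ and
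\begin{equation}\label{eq:phi}
\phi(y)+\phi(y')\le\phi(y+y')\le2\phi(y)+2\phi(y')\,,\qquad\phi(Ky)\le K^2\phi(y)\quad(K\ge1)\,.
\end{equation}
Since $\PE[(\xi_0^2\wedge x)^2]\le\kappa(x)+3$, we also have
\begin{equation}\label{eq:Lam}
\Lambda\le\sum_td(t)^2\big(\kappa(1/d(t))+3\big)+2\sum_t\PE[d(t)\xi_0^2\,;\,d(t)\xi_0^2>1]\,.
\end{equation}

\begin{lemma}\label{lem:d}
We have $\sum_td(t)=n^{1/2}\|v\|^2$, $\sup_td(t)\le n^{-1/2}\|v\|^2$, $\sum_td(t)^2\le\|v\|^2\max_ue(u)$ and, for $y\ge0$,
\begin{equation}\label{eq:de}
\sum_t\phi(d(t)y)\le n\sum_{u=0}^{\gamma-1}\phi\big(n^{-1/2}e(u)y\big)\,.
\end{equation}
If $v=v'+v''$ and $\Lambda'$ corresponds to $v'$, then
\begin{equation}\label{eq:split}
\Lambda\le4\Lambda'+4n^{1/2}\|v''\|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
The numbers $d(t)$ with $t\equiv u\pmod\gamma$ are at most $n^{-1/2}e(u)$ and their sum is $n^{1/2}e(u)$. Also $\sum_ue(u)=\|v\|^2$. This gives the first three claims, and \eqref{eq:de} follows because $\phi(y)/y$ is non-decreasing. For \eqref{eq:split}, use $d\le2d'+2d''$ and $\phi(2y'+2y'')\le4\phi(y')+4y''$.
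\end{proof}

The next lemma turns the frequency envelope into a bound on the distribution of energy among the residue classes.

\begin{lemma}\label{lem:env}
Let $v$ be a real kernel satisfying the bound \eqref{eq:env} with $\delta>1/2$. Let $e_{(1)}\ge\dots\ge e_{(\gamma)}$ be the numbers $e(u)$ in decreasing order. Then $f\le C$, $\|v\|\le C$ and, for $0<\rho<1$ with $\rho\le2\delta-1$,
\begin{equation}\label{eq:rearr}
e_{(m)}\le C\gamma^{-\rho}m^{\rho-1}\,,\qquad 1\le m\le\gamma\,.
\end{equation}
If $\delta>1$, then $e_{(1)}\le C/\gamma$. The constants depend only on $\delta$, $\rho$ and the constant in \eqref{eq:env}.
\end{lemma}

\begin{proof}
Set
\begin{equation}\label{eq:g}
g(x)=\gamma^{-1/2}v^*(x/\gamma)\,\1(|x|<\pi\gamma)\,,\quad\text{so that}\quad v(t)=(2\pi\gamma)^{-1/2}\int_\Rset g(x)\rme^{\rmi xt/\gamma}\rmd x\,.
\end{equation}
Fix $\lambda$ and let $g_q=g(\lambda+2\pi q)$. These numbers vanish outside a set of $\gamma$ consecutive integers $q$. If $\lambda_0$ is the center of the envelope, then $|g(x)|\le C(1+||x|-\gamma\lambda_0|)^{-\delta}$. At most $2(1+R)$ of the points $\lambda+2\pi q$ lie within distance $R$ of $\pm\gamma\lambda_0$, so the $l$-th largest of the $|g_q|$ is at most $Cl^{-\delta}$. Hence $f(\lambda)=\sum_q|g_q|^2\le C$ almost everywhere, and $\|v\|^2=\int_{-\pi}^\pi f\le C$.

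By \eqref{eq:g} with $t=\gamma k-u$ and the Parseval formula in $k$,
$$
e(u)=\int_{-\pi}^\pi|P_u(\lambda)|^2\rmd\lambda\,,\qquad P_u(\lambda)=\gamma^{-1/2}\sum_qg_q\,\rme^{-2\pi\rmi uq/\gamma}\,.
$$
If $\delta>1$, then $|P_u|\le C\gamma^{-1/2}$, which proves the last bound. In general, split $P_u=P_u'+P_u''$, where $P_u'$ contains the $K$ terms of largest modulus. Since $\delta\ge(1+\rho)/2$, the triangle inequality and the orthogonality of the characters modulo $\gamma$ give
$$
|P_u'|^2\le C\gamma^{-1}K^{1-\rho}\,,\qquad\sum_{u=0}^{\gamma-1}|P_u''|^2\le C\sum_{l>K}l^{-1-\rho}\le CK^{-\rho}\,.
$$
Therefore $m\,e_{(m)}\le e_{(1)}+\dots+e_{(m)}\le C(m\gamma^{-1}K^{1-\rho}+K^{-\rho})$. Take $K=\lceil\gamma/m\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C}]
(a) We have $e(u)\le2e'(u)+2\|v''\|^2$, so B-2 follows from \eqref{eq:rearr} with $m=1$. Write $Z=Z'+Z''$. The covariances between two processes of type $Z''$ are $o(n_j^{-1/2})$ uniformly in the lag, so the sum of their squares over $|h|<n_j$ tends to $0$. By Lemma~\ref{lem:env}, $\PVar(\sum_hz_hZ'_{i,j,h})\le C\sum_hz_h^2$. By duality, $\sum_h\PCov(Y,Z'_{i,j,h})^2\le C\,\PVar(Y)$ for every $Y\in L^2$. With $Y=Z''_{i',j,0}$, this shows that the mixed covariances tend to $0$ in $\ell^2$, and (a) follows.

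(b) In the local case, define $v'_{i,j}$ by restricting $v^*_{i,j}$ to $\{\lambda\in(-\pi,\pi):||\lambda|-\lambda_{i,\infty}|\le\varepsilon\}$. Then E$(\delta)$ holds, and the $v'_{i,j}$ satisfy the global Condition C with the same limits. By (a), it remains to prove B-1 and \eqref{eq:GammaC} in the global case.

With the notation \eqref{eq:g}, let $F_j=g_{i,j}\overline{g_{i',j}}$, so that $F_j(-x)=\overline{F_j(x)}$. The periodization $\Pi F(\lambda)=\sum_qF(\lambda+2\pi q)$ is a contraction from $L^1(\Rset)$ to $L^1(-\pi,\pi)$, and
$$
r_{i,i',j}(h)=\int_{-\pi}^\pi\Pi F_j(\lambda)\,\rme^{-\rmi h\lambda}\rmd\lambda\,.
$$
If $\lambda_{i,\infty}\ne\lambda_{i',\infty}$, the two square integrable envelopes move apart and $F_j\to0$ in $L^1$. If both frequencies are zero, $F_j\to F=w^*_{i,i'}$ in $L^1$ by dominated convergence. If they are equal and positive, then $(F_j\1_{(0,\infty)})(x+\gamma_j\lambda_{i,j})\to F(x)$ and $(F_j\1_{(-\infty,0)})(x-\gamma_j\lambda_{i,j})\to\overline{F(-x)}$ in $L^1$. These translations belong to $2\pi\Zset$ and do not affect $\Pi$. In all cases $\Pi F_j\to\mathrm C_{i,i'}\Pi w_{i,i'}^*$ in $L^1(-\pi,\pi)$. Since $|\Pi F_j|\le(f_{i,j}f_{i',j})^{1/2}\le C$, the convergence also holds in $L^2$. The Parseval formula concludes the proof.
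\end{proof}

Tightness will rest on a maximal inequality which requires only two moments. Let $\{\xi_t'\}$ be an independent copy of the noise and $\eta_t=\xi_t^2+\xi_t'^{\,2}$.

\begin{lemma}\label{lem:max}
Let $I=\{0,\dots,\ell-1\}$ and $w=\sum_{s,t}A^I(s,t)^2\eta_s\eta_t$. For every $y>0$ there is $C_y$, depending only on $y$, such that
$$
\PP\Big(\max_{0\le k<\ell}\big|Q(A^{\{0,\dots,k\}})\big|>y\Big)\le C_y\,\PE[w^2\wedge w^{1/2}]\,.
$$
\end{lemma}

\begin{proof}
We may restrict $s$ and $t$ to a finite set, and let this set increase to $\Zset$ at the end. For an interval $J\subset I$, put
$$
w(J)=\sum_{s,t}A^J(s,t)^2\eta_s\eta_t=n^{-1}\sum_{k,l\in J}\Big(\sum_tv(\gamma k-t)v(\gamma l-t)\eta_t\Big)^2.
$$
The last expression shows that $w(J)$ is superadditive in $J$. Let $\{\varepsilon_t\}$ be independent symmetric signs, independent of $(\xi,\xi')$, and
$$
\widetilde Q_J=\sum_{s\ne t}A^J(s,t)\varepsilon_s\varepsilon_t(\xi_s-\xi'_s)(\xi_t-\xi_t')+\sum_tA^J(t,t)\varepsilon_t(\xi_t^2-\xi_t'^{\,2})\,.
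$$
This is additive in $J$. Write $\PE_\varepsilon$ for the expectation given $(\xi,\xi')$. Then $\PE_\varepsilon[\widetilde Q_J^2]\le8w(J)$. By Bonami's inequality \cite{Bo}, the $L^4$ norm of a polynomial of degree $2$ in independent signs is at most $3$ times its $L^2$ norm, so $\PE_\varepsilon[\widetilde Q_J^4]\le Cw(J)^2$. M\'oricz's inequality \cite[Theorem~1]{Mo} states that if the fourth moments of all block sums are bounded by the square of a superadditive function, the same bound holds for the maximal partial sum, up to an absolute constant. Hence $\widetilde Q^*=\max_{k<\ell}|\widetilde Q_{\{0,\dots,k\}}|$ satisfies $\PE_\varepsilon[(\widetilde Q^*)^4]\le Cw^2$.

Let $\Psi(x)=x^4$ on $[0,1]$ and $\Psi(x)=4x-3$ for $x>1$. This function is convex, increasing and at most $\min(x^4,4x)$. Thus $\PE[\Psi(\widetilde Q^*)]\le C\,\PE[w^2\wedge w^{1/2}]$. Changing the sign of $\varepsilon_t$ amounts to exchanging $\xi_t$ and $\xi_t'$, so the law of $\widetilde Q^*$ is unchanged if all signs are set to $1$. In that case $\PE[\widetilde Q_J\mid\xi]=Q(A^J)$. The inequalities of Jensen and Markov give the result.
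\end{proof}

The last lemma provides the noise in our counterexamples.

\begin{lemma}\label{lem:noise}
Let $p\ge2$, $y_j\to\infty$ and $L_j>0$, with $L_jy_j^{-p/2}$ unbounded. There is a symmetric law with variance $1$ and finite $p$-th moment such that $L_j\PP(\xi_0^2\ge2y_j)\ge1$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Choose an infinite set $\mathcal J$ on which $y_j\ge1$ and such that $\sum_{j\in\mathcal J}(2y_j)^{p/2}/L_j\le1/2$. Let the law of $\xi_0^2$ put mass $1/L_j$ at $2y_j$ for each $j\in\mathcal J$, and the remaining mass at the positive point which makes the mean equal to $1$. Give $\xi_0$ an independent symmetric sign.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:p1}

We begin with two propositions on a general sequence $Q(M_j)$ of quadratic forms. We assume in both that
\begin{equation}\label{eq:N}
\sup_t|M_j(t,t)|\to0\,,\qquad\sup_t\sum_sM_j^\circ(s,t)^2=o\big(1+\|M_j^\circ\|_2^2\big)\,.
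\end{equation}
Let $\{G_t\}$ be i.i.d.\ standard normal variables, independent of the noise. Define
\begin{gather*}
Y_{j,t}=M_j(t,t)(\xi_t^2-1)\,,\qquad c_{j,t}=\PE[\xi_tY_{j,t}\,;\,|Y_{j,t}|\le1]\,,\qquad R_{j,t}=Y_{j,t}-c_{j,t}\xi_t\,,\\
H_j=\sum_{s\ne t}M_j(s,t)G_sG_t+\sum_tc_{j,t}G_t\,,\qquad R_j=\sum_tR_{j,t}\,.
\end{gather*}
The series converge, since $c_{j,t}^2\le\PE[Y_{j,t}^2\wedge1]\le2|M_j(t,t)|$. We apply classical theorems on triangular arrays to such series without further comment, since a negligible tail can be removed from each row.

\begin{proposition}\label{prop:repl}
Assume \eqref{eq:N} and
\begin{equation}\label{eq:T}
\sup_j\Big(\|M_j^\circ\|_2+\sum_t\PE[Y_{j,t}^2\wedge1]\Big)<\infty\,.
\end{equation}
Then, for every $\theta\in\Rset$,
$$
\PE[\rme^{\rmi\theta Q(M_j)}]-\PE[\rme^{\rmi\theta H_j}]\,\PE[\rme^{\rmi\theta R_j}]\to0\,.
$$
\end{proposition}

\begin{remark}
The coefficients $c_{j,t}$ are needed because $U(M_j)$ and $D(M_j)$ may remain dependent in the limit. This happens for the $j\times j$ matrix with entries $j^{-1/2}$ on the diagonal and $j^{-1}$ elsewhere, when the noise is bounded and $\PE[\xi_0^3]\neq0$.
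\end{remark}

\begin{proof}
Constants may depend on $\theta$. Put $y_t^2=\PE[Y_t^2\wedge1]$, so that $|c_t|\le y_t$. By \eqref{eq:N} and dominated convergence, $\sup_ty_t\to0$ and
$$
\omega_j:=\sup_t\PE\Big[(1+\xi_t^2)\big((|Y_t|+|c_t\xi_t|)\wedge1\big)\Big]\to0\,.
$$

\noindent\textbf{Step 1.} We bound $\mu_t=\PE[\xi_t\rme^{\rmi\theta R_t}]$. Since $\PE[\xi_t]=0$ and $\PE[\xi_t^2]=1$, the definition of $c_t$ gives
\begin{align*}
\mu_t={}&\PE\Big[\xi_t\big(\rme^{\rmi\theta Y_t}-1-\rmi\theta Y_t\1(|Y_t|\le1)\big)\Big]\\
&+\PE\Big[\xi_t\rme^{\rmi\theta Y_t}\big(\rme^{-\rmi\theta c_t\xi_t}-1+\rmi\theta c_t\xi_t\big)\Big]-\rmi\theta c_t\,\PE\big[\xi_t^2(\rme^{\rmi\theta Y_t}-1)\big]\,.
\end{align*}
The first term has modulus at most $C\,\PE[|\xi_t|(Y_t^2\wedge1)]\le Cy_t\omega_j^{1/2}$, by the Cauchy--Schwarz inequality. The other two have modulus at most $C|c_t|\omega_j$. Hence
\begin{equation}\label{eq:mu}
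|\mu_t|\le C\,y_t\,\omega_j^{1/2}\,.
\end{equation}

\noindent\textbf{Step 2.} For $x\in\Rset$, let $\Delta_t(x)=\PE[(\rme^{\rmi x\xi_t}-\rme^{\rmi xG_t})\rme^{\rmi\theta R_t}]$. Expand both exponentials in $x$ to the second order. The linear term is $\rmi x\mu_t$ and the quadratic term is $-\frac12x^2\PE[(\xi_t^2-1)(\rme^{\rmi\theta R_t}-1)]$. Thus
\begin{equation}\label{eq:Delta}
|\Delta_t(x)|\le|x|\,|\mu_t|+C\omega_jx^2+x^2h(x)\,,
\end{equation}
where $h(x)=\PE[\xi_0^2(|x\xi_0|\wedge1)+G_0^2(|xG_0|\wedge1)]$ is bounded and tends to $0$ as $x\to0$.

\smallskip
\noindent\textbf{Step 3.} Restrict all indices to $[-T,T]$; the bounds below do not depend on $T$. With $F(x)=\sum_{s\ne t}M(s,t)x_sx_t+\sum_tc_tx_t$, we have $Q(M)=F(\xi)+\sum_tR_t$. Replace the arguments $\xi_t$ of $F$ by $G_t$, one at a time, and leave all the $R_t$ unchanged. At step $t$, the coefficient of the $t$-th argument in $\theta F$ is
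$$
L_t=\theta\Big(c_t+2\sum_{s<t}M(s,t)G_s+2\sum_{s>t}M(s,t)\xi_s\Big)\,.
$$
Conditioning on $\{(\xi_s,G_s),\,s\ne t\}$, we see that this step changes the characteristic function by at most $\PE|\Delta_t(L_t)|$. Let $\sigma_t^2=\PE[L_t^2]$. By \eqref{eq:N} and \eqref{eq:T}, $\sum_t\sigma_t^2\le C$ and $\sup_t\sigma_t\to0$.

The variables $(L_t/\sigma_t)^2$, for all $j,T,t$ with $\sigma_t>0$, are uniformly integrable. Indeed, truncate every $\xi_s$ and $G_s$ at a level $K$ and center. This splits $L_t/\sigma_t$ into a term whose fourth moment is bounded in terms of $K$ only, and a term whose $L^2$ norm tends to $0$ uniformly as $K\to\infty$. Consequently $\PE[L_t^2h(L_t)]=o(\sigma_t^2)$ uniformly in $t$ and $T$. By \eqref{eq:mu} and \eqref{eq:Delta},
$$
\sum_t\PE|\Delta_t(L_t)|\le C\omega_j^{1/2}\Big(\sum_t\sigma_t^2\Big)^{1/2}\Big(\sum_ty_t^2\Big)^{1/2}+o(1)\sum_t\sigma_t^2\to0\,.
$$
Letting first $T\to\infty$ and then $j\to\infty$ proves the proposition.
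\end{proof}

\begin{proposition}\label{prop:QF}
Assume \eqref{eq:N}, and that $Q(M_j)-z_j$ is tight for some real numbers $z_j$. Then:
\begin{itemize}
\item[(a)] the bound \eqref{eq:T} holds;
\item[(b)] every limit point of the laws of $Q(M_j)-z_j$ is infinitely divisible;
\item[(c)] if $Q(M_j)-z_j$ converges to a normal law, possibly degenerate, then $\|M_j\|_\op\to0$;
\item[(d)] if $\|M_j\|_\op\to0$, then for every $\theta\in\Rset$,
\begin{equation}\label{eq:fact}
\PE[\rme^{\rmi\theta Q(M_j)}]-\rme^{-\theta^2\|M_j^\circ\|_2^2}\,\PE[\rme^{\rmi\theta D(M_j)}]\to0\,.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Diagonalize $M_j^\circ$ in an orthonormal basis of $\ell^2(\Zset)$. Let $\alpha_{j,l}$ be its eigenvalues and $b_{j,l}$ the coordinates of $c_j=(c_{j,t})_t$ in this basis. Then $H_j$ has the law of
\begin{equation}\label{eq:Hlaw}
\sum_l\big[\alpha_{j,l}(G_l^2-1)+b_{j,l}G_l\big]\,,
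\end{equation}
and therefore
\begin{equation}\label{eq:Hcf}
\PE[\rme^{\rmi\theta H_j}]=\prod_l\frac{\rme^{-\rmi\theta\alpha_{j,l}}}{(1-2\rmi\theta\alpha_{j,l})^{1/2}}\exp\Big(-\frac{\theta^2b_{j,l}^2}{2(1-2\rmi\theta\alpha_{j,l})}\Big)\,.
\end{equation}

(a) Suppose first that $\|M_j^\circ\|_2$ is bounded. If $\xi_0^2=1$ a.s., there is nothing to prove. Otherwise, note that $D(M_j)-z_j$ is tight. So there is $\theta_0>0$ such that $|\PE[\rme^{\rmi\theta D(M_j)}]|^2\ge1/2$ for all $j$ and $|\theta|\le\theta_0$. If $Y'_{j,t}$ is an independent copy of $Y_{j,t}$, this gives $\sum_t\PE[1-\cos(\theta(Y_{j,t}-Y'_{j,t}))]\le\log2$. Averaging over $\theta\in[0,\theta_0]$, we obtain
$$
\sum_t\PE[(Y_{j,t}-Y_{j,t}')^2\wedge1]\le C\,.
$$
When $|M_j(t,t)|\le1$, the $t$-th term is at least $M_j(t,t)^2\,\PE[(\xi_0^2-\xi_1^2)^2\wedge1]$, and the last factor is positive. Hence $\sum_tM_j(t,t)^2\le C$. If $\nu$ is a median of $\xi_0^2$, the $t$-th term is also at least $\frac12\PE[(M_j(t,t)(\xi_0^2-\nu))^2\wedge1]$, by the weak symmetrization inequality. Since $Y_{j,t}=M_j(t,t)(\xi_t^2-\nu)+M_j(t,t)(\nu-1)$, we get \eqref{eq:T}.

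Suppose now that $\|M_j^\circ\|_2\to\infty$ along a subsequence, and divide $M_j$ and $z_j$ by $\|M_j^\circ\|_2$. The new matrices satisfy \eqref{eq:N} and $\|M_j^\circ\|_2=1$, and $Q(M_j)-z_j\to0$ in probability. By the first case, Proposition~\ref{prop:repl} applies, and it forces $|\PE[\rme^{\rmi H_j}]|\to1$. But \eqref{eq:Hcf} gives $|\PE[\rme^{\rmi H_j}]|\le\prod_l(1+4\alpha_{j,l}^2)^{-1/4}\le5^{-1/4}$, a contradiction.

(b) Suppose that $Q(M_j)-z_j$ converges in law along a subsequence. By (a) and Proposition~\ref{prop:repl}, the sum of the independent variables $H_j$ and $R_j-z_j$ has the same limit. The $H_j$ are bounded in $L^2$, so both terms are tight, and we may assume that both converge. Each summand in \eqref{eq:Hlaw} is normal or an affine function of a non-central chi-square variable, so $H_j$ and its limit are infinitely divisible. The limit of $R_j-z_j$ is infinitely divisible by Khintchine's theorem, because the $R_{j,t}$ are independent and $\sup_t\PE|R_{j,t}|\to0$.

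(c) By \eqref{eq:N}, it is enough to prove that $\|M_j^\circ\|_\op\to0$. If this fails, then along a subsequence and after relabeling, $\alpha_{j,1}\to\alpha\ne0$ and $b_{j,1}\to b$, both limits being finite by (a). As in (b), the normal limit is the limit in law of $\alpha_{j,1}(G_1^2-1)+b_{j,1}G_1+T_j$, where $T_j$ is independent of $G_1$. The $T_j$ are tight, so the law of $\alpha(G_1^2-1)+bG_1$ is a convolution factor of a normal law. By Cram\'er's decomposition theorem it is normal or degenerate. This is impossible, since it is non-degenerate and carried by a half-line.

(d) Expand the logarithm of \eqref{eq:Hcf}. Since $\sum_l(\alpha_{j,l}^2+b_{j,l}^2)\le C$ and $\sup_l|\alpha_{j,l}|\to0$, we get
$$
\PE[\rme^{\rmi\theta H_j}]=\exp\big(-\theta^2\|M_j^\circ\|_2^2-\theta^2\|c_j\|^2/2\big)+o(1)\,.
$$
Proposition~\ref{prop:repl}, applied to the diagonal matrices $M_j-M_j^\circ$, gives
$$
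\PE[\rme^{\rmi\theta D(M_j)}]=\rme^{-\theta^2\|c_j\|^2/2}\,\PE[\rme^{\rmi\theta R_j}]+o(1)\,.
$$
The same proposition, applied to $M_j$, now yields \eqref{eq:fact}.
\end{proof}

We return to decimated processes. The next statement will also give the finite-dimensional distributions of $S_j(\cdot)$.

\begin{proposition}\label{prop:gauss}
Assume \textup{L-1} and \textup{L-2}. Let $M_j=\sum_{l=1}^m\zeta_lA_{i_l,j}^{I_{l,j}}$, where $m$, the reals $\zeta_l$ and the indices $i_l$ are fixed, and $I_{l,j}\subset\{0,\dots,n_j-1\}$. Put
$$
V_j=2\|M_j\|_2^2+\sum_tM_j(t,t)^2\kappa(x_j(t))\,.
$$
Then $Q(M_j)$ is tight if and only if $V_j$ is bounded, and in that case $\PE[\rme^{\rmi\theta Q(M_j)}]-\rme^{-\theta^2V_j/2}\to0$ for every $\theta$.
\end{proposition}

\begin{proof}
Let $K=1+\sum_l|\zeta_l|$. Since $0\le A^{I_{l,j}}_{i,j}\le A_{i,j}$ as operators, we have $|M_j(t,t)|\le K/x_j(t)$. For the same reason, L-1 and Lemma~\ref{lem:op} give $\|M_j\|_\op\to0$, which implies \eqref{eq:N}. They also give $\inf_tx_j(t)\to\infty$. Define
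$$
\bar Y_{j,t}=M_j(t,t)\big(\xi_t^2\wedge x_j(t)-\PE[\xi_t^2\wedge x_j(t)]\big)\,,\qquad\bar D_j=\sum_t\bar Y_{j,t}\,,\qquad s_j^2=\PVar(\bar D_j)\,.
$$
Then $V_j=2\|M_j^\circ\|_2^2+s_j^2$. By L-2,
$$
\PE|D(M_j)-\bar D_j|\le2K\sum_i\sum_t\PE[d_{i,j}(t)\xi_0^2\,;\,d_{i,j}(t)\xi_0^2>1]\to0\,.
$$
We have $|\bar Y_{j,t}|\le K$ and $|\bar Y_{j,t}|\le K\max(\xi_t^2,1)/x_j(t)$. Hence, for $\epsilon>0$ and large $j$, again by L-2,
$$
\sum_t\PE[\bar Y_{j,t}^2\,;\,|\bar Y_{j,t}|>\epsilon]\le K^2\sum_i\sum_t\PP\big(d_{i,j}(t)\xi_0^2>\epsilon/K\big)\to0\,.
$$
Consider a subsequence along which $s_j\to s\in[0,\infty]$. By Lindeberg's theorem, $\bar D_j\cl\calN(0,s^2)$ if $s<\infty$, and $\bar D_j/s_j\cl\calN(0,1)$ if $s=\infty$. So $D(M_j)$ is tight if and only if $s_j$ is bounded, and then $\PE[\rme^{\rmi\theta D(M_j)}]-\rme^{-\theta^2s_j^2/2}\to0$.

If $V_j$ is bounded, $U(M_j)$ and $D(M_j)$ are tight, and so is $Q(M_j)$. If $Q(M_j)$ is tight, then $\|M_j^\circ\|_2$ is bounded by Proposition~\ref{prop:QF}(a), so $D(M_j)$ is tight and $V_j$ is bounded. The last claim follows from \eqref{eq:fact}.
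\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\zeta\in\Rset^N$ and $M_j=\sum_i\zeta_iA_{i,j}$, we have $Q(M_j)=\zeta^TS_j$ and, by \eqref{eq:HS}, $V_j=\zeta^T\Gamma^{(j)}\zeta$.

\smallskip
\noindent\textbf{Step 1.} Assume Condition L. Proposition~\ref{prop:gauss} and the Cram\'er--Wold device give \eqref{eq:CLT}, and Lemma~\ref{lem:op} gives \eqref{eq:negl}.

\smallskip
\noindent\textbf{Step 2.} Assume \eqref{eq:CLT} and \eqref{eq:negl}, and fix $i$. Lemma~\ref{lem:d} shows that $\bar d_j:=\sup_td_j(t)\to0$. Since $A_j$ is non-negative definite, $A_j^2\le\|A_j\|_\op A_j$, and so
$$
\sum_sA_j(s,t)^2\le\|A_j\|_\op\,d_j(t)\le(\|A_j^\circ\|_2+\bar d_j)\,\bar d_j\,.
$$
Thus $A_j$ satisfies \eqref{eq:N}. By Proposition~\ref{prop:QF}, $\|A_j^\circ\|_2$ is bounded and $\|A_j\|_\op\to0$. The latter is L-1.

To prove L-2, we may pass to a subsequence along which $\|A_j^\circ\|_2$ converges. By \eqref{eq:fact}, $D(A_j)=\sum_tY_{j,t}$ then converges to a centered, possibly degenerate, normal law. The summands are independent and uniformly negligible. The classical criterion for normal convergence \cite[Theorem~5.15]{Ka} therefore implies that, for every $\epsilon>0$,
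$$
\sum_t\PP(|Y_{j,t}|>\epsilon)\to0\qquad\text{and}\qquad\sum_t\PE[Y_{j,t}\,;\,|Y_{j,t}|\le\epsilon]\to0\,.
$$
Take $j$ so large that $\bar d_j\le\epsilon$. The $Y_{j,t}$ are centered and at least $-\epsilon$, so the second limit says that $\sum_t\PE[Y_{j,t};Y_{j,t}>\epsilon]\to0$. On the event $\{d_j(t)\xi_t^2>2\epsilon\}$, we have $Y_{j,t}>\epsilon$ and $d_j(t)\xi_t^2\le2Y_{j,t}$. This proves L-2.

Now Proposition~\ref{prop:gauss} applies, and shows that $\zeta^T\Gamma^{(j)}\zeta\to\zeta^T\Gamma\zeta$ for every $\zeta$. Since the matrices are symmetric, this is L-3.

\smallskip
\noindent\textbf{Step 3.} Assume A-2 and \eqref{eq:CLT}. Suppose that, for some $i$, $\|A_{j}\|_2\to\infty$ along a subsequence. Keep only this coordinate and divide its kernel by $\|A_j\|_2^{1/2}$. The new array satisfies $\|A_j\|_2=1$ and $S_j\to0$ in probability. By \eqref{eq:HS}, its variances are at most $1$. Hence it satisfies \eqref{eq:negl}, and $x_j(t)\ge n_j^{1/2}$. Step~2 with $\Gamma=0$ gives $\Gamma^{(j)}\to0$. However, $\PVar(\xi_0^2\wedge x)$ is non-decreasing in $x$, so
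$$
\Gamma^{(j)}=2\|A_j^\circ\|_2^2+\sum_td_j(t)^2\,\PVar(\xi_0^2\wedge x_j(t))\ge\min\Big(2,\PVar\big(\xi_0^2\wedge n_j^{1/2}\big)\Big)\,.
$$
By A-2, the right-hand side has a positive limit. This contradiction proves \eqref{eq:HSb}. The term $h=0$ in \eqref{eq:HSb} shows that the variances are bounded, which gives \eqref{eq:negl}.
\end{proof}

\section{Proof of Theorem~\ref{thm:func}}\label{sec:p2}

By Theorem~\ref{thm:main}, \eqref{eq:HSb} and Condition L hold, both for the array and for each coordinate taken alone. We first work with one coordinate. By \eqref{eq:Lam}, L-2, L-3 and $\sum_td_j(t)^2\le\|A_j\|_2^2$, the sequence $\Lambda_j$ is bounded. In view of \eqref{eq:phi}, there is $K$ such that, for all $j$,
$$
\|A_j\|_2^2\le K\,,\qquad\sum_t\PE[\phi(d_j(t)\eta_0)]\le K\,.
$$
Fix an integer $m\ge1$ and $0<\epsilon\le1$. Let $\ell=\lfloor n_j/m\rfloor$ and $I=\{0,\dots,\ell-1\}$, and let $d^I$ be the diagonal of $A_j^I$. The $m$ blocks $I,I+\ell,\dots,I+(m-1)\ell$ are disjoint subsets of $\{0,\dots,n_j-1\}$, and their matrices are translates of one another. Split the variable $w$ of Lemma~\ref{lem:max} as $w_0+w_1+w_2$, where
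$$
w_0=\sum_{s\ne t}A_j^I(s,t)^2\eta_s\eta_t\,,\qquad w_1=\sum_t(d^I(t)\eta_t)^2\,\1(d^I(t)\eta_t\le\epsilon)\,,
$$
and $w_2$ contains the remaining diagonal terms. Then
$$
w^2\wedge w^{1/2}\le9\big(\phi(w_0)+w_1^2+w_2^{1/2}\big)\,.
$$

By \eqref{eq:HS}, $m\|A_j^I\|_2^2\le K$. Jensen's inequality gives
$$
m\,\PE[\phi(w_0)]\le m\,\PE[\phi(K\eta_0\eta_1/m)]=:\psi_m\,.
$$
Since $\eta_0\eta_1$ is integrable and $\phi(y)\le\min(y^2,2y)$, we have $\psi_m\to0$ as $m\to\infty$.

By the superadditivity of $\phi$, we have $m\,\PE[w_1]\le m\sum_t\PE[\phi(d^I(t)\eta_0)]\le K$. The terms of $w_1$ are independent and lie in $[0,\epsilon^2]$, so
$$
m\,\PE[w_1^2]\le m\,(\PE[w_1])^2+m\,\epsilon^2\,\PE[w_1]\le K^2/m+K\epsilon^2\,.
$$

Finally, bounding an $\ell^2$ norm by an $\ell^1$ norm, summing over the blocks and using L-2,
$$
m\,\PE[w_2^{1/2}]\le\sum_t\PE[d_j(t)\eta_0\,;\,d_j(t)\eta_0>\epsilon]\le4\sum_t\PE[d_j(t)\xi_0^2\,;\,d_j(t)\xi_0^2>\epsilon/2]\to0\,.
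$$

For large $j$, the set $\{0,\dots,n_j-1\}$ is covered by $m+1$ consecutive blocks of length $\ell$, and an increment of $S_j(\cdot)$ over a time at most $1/(2m)$ involves at most two of them. The sequence $\{Z_{j,k},\,k\in\Zset\}$ is strictly stationary. Hence Lemma~\ref{lem:max} gives, after letting $\epsilon\to0$,
$$
\limsup_{j\to\infty}\PP\Big(\sup_{|\tau-\tau'|\le1/(2m)}|S_j(\tau)-S_j(\tau')|>3y\Big)\le18\,C_y\,(\psi_m+K^2/m)\,.
$$
The right-hand side tends to $0$ as $m\to\infty$. This holds for each coordinate, and $S_j(0)=0$. So the vector processes are tight and their limit points are continuous \cite[Section~13]{Bi}. Any linear combination of finitely many values of $S_j(\cdot)$ is a tight sequence $Q(M_j)$ of the form considered in Proposition~\ref{prop:gauss}. Its limit points are therefore centered normal. \qed

\section{Proofs of Theorems~\ref{thm:B} and~\ref{thm:mom}}\label{sec:p3}

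\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first draw some consequences of Condition B. Condition B-1 implies \eqref{eq:HSb} and \eqref{eq:negl}. It also implies $n_j^{-1/2}\sum_{|h|<n_j}|r_{i,i,j}(h)|\to0$, by the Cauchy--Schwarz inequality and because this limit holds for a fixed sequence in $\ell^2$. Thus L-1 holds, by Lemma~\ref{lem:op}. By B-2 and Lemma~\ref{lem:d},
\begin{equation}\label{eq:d2}
\sum_td_{i,j}(t)^2\to0\,.
\end{equation}
Finally, if $I=\{0,\dots,\lfloor n_j\tau\rfloor-1\}$ and $J=\{0,\dots,\lfloor n_j\tau'\rfloor-1\}$, then \eqref{eq:HS} and B-1 give
\begin{equation}\label{eq:BMcov}
2\langle A_{i,j}^I,A_{i',j}^J\rangle=2\sum_{|h|<n_j}\frac{\#(I\cap(J-h))}{n_j}\,r_{i,i',j}^2(h)\to(\tau\wedge\tau')\,\Gamma_{i,i'}\,.
\end{equation}

Assume (i), and apply Theorem~\ref{thm:main} to the $i$-th coordinate. We obtain L-2 and, comparing L-3 with \eqref{eq:BMcov}, $\sum_td_{i,j}(t)^2\kappa(1/d_{i,j}(t))\to0$. Then (iii) follows from \eqref{eq:Lam} and \eqref{eq:d2}.

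Assume (iii). Since $y\1(y>\epsilon)\le\phi(y)/\epsilon$ for $\epsilon\le1$, L-2 holds. Moreover,
$$
\sum_t\frac{|\kappa(x_j(t))|}{x_j(t)^2}\le\sum_i\Big(\Lambda_{i,j}+2\sum_td_{i,j}(t)^2\Big)\to0\,.
$$
Thus $V_j=2\|M_j\|_2^2+o(1)$ in Proposition~\ref{prop:gauss}. By \eqref{eq:BMcov}, the finite-dimensional distributions of $S_j(\cdot)$ converge to those of the Brownian motion. Theorem~\ref{thm:func} gives tightness, hence (ii). Clearly (ii) implies (i). The last assertion follows from \eqref{eq:d2} and $\Lambda_{i,j}\le\PE[\xi_0^4]\sum_td_{i,j}(t)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mom}]
(a) Since $n_j\to\infty$, \eqref{eq:growth} forces $p>2$, so that $0<\rho<1$. Condition B holds by Proposition~\ref{prop:C}. We must show that $\Lambda_{i,j}\to0$, and by \eqref{eq:split} we may assume that $v''_{i,j}=0$. As $\rho-1\le-2/p$, Lemma~\ref{lem:env} gives $e_{(m)}\le C\gamma_j^{-\rho}m^{-2/p}$. For $z\ge0$,
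$$
\sum_{m\ge1}\phi(zm^{-2/p})\le\int_0^\infty\phi(zs^{-2/p})\,\rmd s=z^{p/2}\int_0^\infty\phi(s^{-2/p})\,\rmd s\,,
$$
and the last integral is finite because $2<p<4$. By \eqref{eq:de} and \eqref{eq:growth}, it follows that
$$
\sum_t\phi(d_j(t)\xi_0^2)\le C\big(n_j^{2/p-1/2}\gamma_j^{-\rho}\big)^{p/2}|\xi_0|^p\le C|\xi_0|^p\,.
$$
The left-hand side is also at most $\xi_0^4\sum_td_j(t)^2$, which tends to $0$ pointwise by \eqref{eq:d2}. Dominated convergence gives $\Lambda_{i,j}\to0$.

(b) We take $v_j^*(\lambda)=\gamma_j^{1/2}g(\gamma_j\lambda)$ on $(-\pi,\pi)$, where $g$ is even, real and continuous, and $0\le g(x)\le C(1+|x|)^{-\delta}$. Condition C then holds with $\lambda_{1,j}=0$, $\Phi_j=0$ and $v_{1,\infty}^*=g$.

If $\rho=1-2/p$, let $g(x)=(1-|x|)_+$. By \eqref{eq:g}, $v_j(t)\ge c\gamma_j^{-1/2}$ for $|t|\le\gamma_j$. Hence $d_j(t)\ge1/y_j$ for the $L_j=n_j\gamma_j$ integers $t\in[0,n_j\gamma_j)$, with $y_j=Cn_j^{1/2}\gamma_j$.

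If $\rho=2\delta-1$, let $g(x)=(1+|x|)^{-\delta}$. By \eqref{eq:g}, $v_j(0)\ge c\gamma_j^{1/2-\delta}$. Hence $d_j(t)\ge1/y_j$ for the $L_j=n_j$ integers $t=\gamma_jk$, $0\le k<n_j$, with $y_j=Cn_j^{1/2}\gamma_j^{2\delta-1}$.

In both cases, $L_jy_j^{-p/2}=c(n_j^{2/p-1/2}\gamma_j^{-\rho})^{p/2}$ is unbounded. With the noise of Lemma~\ref{lem:noise}, $\sum_t\PP(d_j(t)\xi_0^2>1)\ge1$ infinitely often, so L-2 fails. Since \eqref{eq:negl} holds, Theorem~\ref{thm:main} rules out \eqref{eq:CLT}.

For the last assertion, fix $j$ and let $b>0$ be one of the values of $v_{1,j}^2$. With $n$ terms in the sum, $\Lambda_{1,j}\ge n\,\PE[\phi(n^{-1/2}b\,\xi_0^2)]$. By Fatou's lemma, this tends to infinity with $n$ when $\PE[\xi_0^4]=\infty$. Choose $n_j>j$ such that $\Lambda_{1,j}\ge1$, and apply Theorem~\ref{thm:B}.
\end{proof}

\section{Proof of Theorem~\ref{thm:spec}}\label{sec:p5}

Write $\gamma=\gamma_n$ and $m=m_n$, so that $m\gamma\sim n$ and $m^{1/2}\gamma\sim\sqrt{n\gamma}$. For $0\le k<m$, $W(k-u/\gamma)$ vanishes unless $1\le u\le n$. Hence $m^{1/2}(\widehat f_n(0)-\PE[\widehat f_n(0)])$ is the sum $S_n$, with $m$ terms, of the one-dimensional array whose kernel is given by
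$$
v_n^*=a^*K_n\,,\qquad K_n(\lambda)=\gamma^{-1/2}\sum_{u\in\Zset}W(u/\gamma)\rme^{-\rmi\lambda u}=\gamma^{1/2}\sum_{q\in\Zset}\widehat W(\gamma(\lambda+2\pi q))\,.
$$
The last equality is the Poisson formula, as in \cite{RT}. Since $\beta>1$,
\begin{equation}\label{eq:K}
|K_n(\lambda)|\le C\gamma^{1/2}(1+\gamma|\lambda|)^{-\beta}\,,\qquad|\lambda|\le\pi\,.
\end{equation}
Thus $\int_{-\pi}^\pi|K_n|^2$ is bounded and $K_n\to0$ uniformly away from $0$. Consequently,
\begin{equation}\label{eq:approx}
\int_{-\pi}^\pi|h|\,|K_n|^2\to0\quad\text{for every $h\in L^1(-\pi,\pi)$ with $\lim_{\lambda\to0}h(\lambda)=0$.}
\end{equation}

\noindent\textbf{Step 1.} We verify Condition B. Choose $\varepsilon\in(0,\pi]$ such that $f$ is bounded on $[-\varepsilon,\varepsilon]$, with $\varepsilon=\pi$ if $f$ is bounded. Define $v_n'$ by restricting $v_n^*$ to this interval, and let $v_n''=v_n-v_n'$. By \eqref{eq:K}, either $v''_n=0$ or $\|v_n''\|^2=O(\gamma^{1-2\beta})$. By H-3, Condition E$(\beta)$ holds.

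We compare $v_n'$ with the kernel $v_n^0(t)=(2\pi f(0)/\gamma)^{1/2}W(t/\gamma)$, whose Fourier series is $f(0)^{1/2}K_n$. It is supported in $(-\gamma,0)$, so its decimated process is uncorrelated, and $\|v_n^0\|^2\to2\pi f(0)\int W^2=f(0)$. The spectral densities of the decimated processes with kernels $v_n'$ and $v_n^0$ are uniformly bounded, by Lemma~\ref{lem:env}. Their distance in $L^1$ is at most
$$
\int_{-\pi}^\pi\big|f\1_{[-\varepsilon,\varepsilon]}-f(0)\big|\,|K_n|^2\,,
$$
which tends to $0$ by \eqref{eq:approx}. So their distance in $L^2$ tends to $0$ as well. Thus $v_n'$ satisfies B-1 with $r(h)=f(0)\1(h=0)$. By Proposition~\ref{prop:C}(a), $v_n$ satisfies Condition B with $\Gamma=2f(0)^2$. By Theorem~\ref{thm:B}, \eqref{eq:specCLT} is equivalent to $\Lambda_n\to0$.

\smallskip
\noindent\textbf{Step 2.} Since $\beta>1$, the last bound of Lemma~\ref{lem:env}, together with \eqref{eq:de} and \eqref{eq:split}, gives
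$$
\Lambda_n\le4m\gamma\,\PE\big[\phi(Cm^{-1/2}\gamma^{-1}\xi_0^2)\big]+o(1)\,.
$$
In view of \eqref{eq:phi}, \eqref{eq:speccond} implies $\Lambda_n\to0$.

\smallskip
\noindent\textbf{Step 3.} Suppose that $a^*$ is continuous and non-zero at $0$. Then $a^*(0)$ is real, and we may assume that $a^*(0)=f(0)^{1/2}$. By \eqref{eq:approx} with $h=|a^*-a^*(0)|^2$, we have $\|v_n-v_n^0\|\to0$. Therefore $b_n:=\sum_{u=0}^{\gamma-1}v_n^2(-u)\to f(0)>0$. For $0\le k<m$ and $0\le u<\gamma$, we have $d_n(\gamma k+u)\ge m^{-1/2}v_n^2(-u)$. By the convexity of $\phi$,
$$
\Lambda_n\ge m\gamma\,\PE\big[\phi(b_nm^{-1/2}\gamma^{-1}\xi_0^2)\big]\,.
$$
In view of \eqref{eq:phi}, $\Lambda_n\to0$ implies \eqref{eq:speccond}.

\smallskip
\noindent\textbf{Step 4.} Let $2\le p<4$. The condition $n^{4/p-1}=O(\gamma_n)$ says that $n(n\gamma_n)^{-p/4}$ is bounded. If it holds and $\PE|\xi_0|^p<\infty$, then \eqref{eq:speccond} follows by dominated convergence from
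$$
n\,\phi\big(\xi_0^2/\sqrt{n\gamma_n}\big)\le\min\Big(\xi_0^4/\gamma_n\,,\;2n(n\gamma_n)^{-p/4}|\xi_0|^p\Big)\,.
$$
If it fails, Lemma~\ref{lem:noise} with $L_n=n$ and $y_n=\sqrt{n\gamma_n}$ gives a noise with finite $p$-th moment for which the left-hand side of \eqref{eq:speccond} is at least $\phi(2)$ infinitely often. \qed

\end{document}
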